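\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Circ}{{\mathbb S}^{1}}
\newcommand{\sK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\symdif}{\bigtriangleup}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Vol}{V}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Recovering the shape of a planar fractional Poisson field from
  its covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that an origin-symmetric planar convex body is determined,
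  among all such bodies, by its radial $p$th mean body for any single
  $p\in(-1,0]$. Consequently, the covariance of a planar fractional
  Poisson field, or its Gaussian scaling limit, determines its
  symmetric shape parameter. No smoothness is assumed. We also obtain
  a H\"older stability estimate with the optimal exponent.

  For $p\in(-1,0)$, the inverse transform is constructed by solving a
  problem of Minkowski type, and the symmetry assumption is shown to
  be essential: an infinite-dimensional family of non-symmetric shapes
  yields the covariance of the L\'evy fractional Brownian field. This
  settles the planar case of the uniqueness and inversion problems for
  these radial mean bodies.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The \emph{fractional Poisson field} with Hurst index $H\in(0,\frac12)$,
whose \emph{shape parameter} is a convex body $K\subset\R^d$, is
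\begin{displaymath}
  \xi_K(z)=\sum_i\big(\ind_{z\in x_i+r_iK}-\ind_{0\in x_i+r_iK}\big),
  \qquad z\in\R^d,
\end{displaymath}
where $\{(x_i,r_i)\}$ is a Poisson process on $\R^d\times(0,\infty)$
with intensity $r^{-d-1+2H}dx\,dr$. For Euclidean balls it was studied
by Bierm\'e, Demichel and Estrade \cite{BDE}. Molchanov and Ralchenko
\cite{MR} showed that for general $K$ its covariance is
\begin{equation}
  \label{eq:cov}
  \tfrac12\big[\|z_1\|_F^{2H}+\|z_2\|_F^{2H}-\|z_1-z_2\|_F^{2H}\big],
  \qquad F=\Big(\frac{H}{\Vol(K)}\Big)^{1/2H}R_{-2H}K.
\end{equation}
Here $\Vol$ is the volume, $\|\cdot\|_F$ is the gauge of $F$, and
$R_pK$ is the \emph{radial $p$th mean body} of Gardner and Zhang
\cite{GZ}. The Gaussian field with this covariance, the Minkowski
fractional Brownian field, is the scaling limit of $\xi_K$. Three
problems about $R_p$ for $p\in(-1,0)$ are recorded in
\cite[Sec.~4.2]{MR}, the first two with reference to \cite{GZ}: whether
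$R_pK$ is convex, whether it determines $K$ for a single $p$, and how
to invert $R_p$.

Convexity was proved by Haddad \cite{Had} in the plane and by
Langharst \cite{Lan} in all dimensions. Haddad and Ludwig \cite{HL}
identified these sets with dilates of fractional polar projection
bodies and obtained sharp inequalities for their volume. Langharst,
Manui and Zvavitch \cite{LMZ} proved Fourier inversion formulas which
relate $R_pK$ to radial averages of $|\widehat{\ind_K}|^2$. These
formulas do not recover $K$ itself.

For origin-symmetric bodies, uniqueness is classical at the two ends
of the scale. The limit $p\to\infty$ is the difference body $2K$, and
the limit $p\downarrow-1$ is covered by Aleksandrov's projection
theorem, see \cite{Sch}. Averkov and Bianchi \cite{AB} proved that the
covariogram $z\mapsto\Vol(K\cap(K+z))$ determines every planar convex
body up to translation and reflection. A single radial mean body,
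however, retains only one moment of the covariogram on each ray. We
know of no earlier uniqueness theorem for such data with $p\in(-1,0]$.

In this paper we solve the uniqueness and inversion problems for
$d=2$. The main result, Theorem~\ref{thr:main}, states that
origin-symmetric convex bodies $K$ and $L$ lying between two fixed
concentric discs satisfy
\begin{displaymath}
  \Vol(K\symdif L)\leq C_H
  \sup_{\|u\|=1}\big|\E\xi_K(u)^2-\E\xi_L(u)^2\big|^{\frac{2}{3-2H}},
\end{displaymath}
and that the exponent cannot be increased. In particular, the
Gaussian limit loses no information about a symmetric shape. Our
arguments are planar and use the sign of $p$. We make no claim for
$d\geq3$ or $p>0$.

Section~\ref{sec:chords} expresses the problem in terms of chord
lengths. Section~\ref{sec:polygons} contains the key step. For a
symmetric polygon, differentiate the variances in the edge directions
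with respect to the support numbers. After a suitable rescaling of its
rows, the resulting matrix has a positive definite symmetric part.
Section~\ref{sec:bodies} passes to arbitrary symmetric bodies and
constructs the inverse transform. Section~\ref{sec:nonsym} shows that
without symmetry uniqueness fails, even up to rigid motions.

\section{Chord integrals and radial mean bodies}
\label{sec:chords}

From now on $d=2$. A \emph{convex body} is a compact convex set with
interior points, and it is \emph{centred} if $K=-K$. Let $B$ be the
unit disc, $h(K,\cdot)$ the support function of $K$, and $\sK_\rho$
the family of centred convex bodies with
$\rho^{-1}B\subset K\subset\rho B$. We write
\begin{displaymath}
  s=2H\in(0,1),\qquad q=1-s.
\end{displaymath}
Unless stated otherwise, constants $C$ depend only on $\rho$, or on
the parameter $\kappa$ of Section~\ref{sec:finite}, and not on $s$.

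For $p>-1$, the radial $p$th mean body is defined by
\begin{displaymath}
  \|u\|_{R_pK}^{-1}=\Big(\frac1{\Vol(K)}
  \int_K\max\{t:\,x+tu\in K\}^p\,dx\Big)^{1/p},
\end{displaymath}
with the geometric mean if $p=0$. For $u\in\Circ$ and $y\in u^\perp$,
let $\ell_{u,K}(y)$ be the length of $K\cap(y+\R u)$. Define the
\emph{chord integral}
\begin{displaymath}
  \Phi_K(u)=\int_{u^\perp}\ell_{u,K}(y)^q\,dy .
\end{displaymath}
Integration along the chords and \eqref{eq:cov} give
\begin{equation}
  \label{eq:dictionary}
  \|u\|_{R_{-s}K}^s=\frac{\Phi_K(u)}{q\Vol(K)},\qquad
  \E\xi_K(u)^2=\frac{\Phi_K(u)}{Hq},\qquad u\in\Circ .
\end{equation}
Thus $\Phi_K$ carries the same information as the covariance of
$\xi_K$.

The function $\Phi_K$ is even and increases with $K$, and
$\Phi_{\lambda K}=\lambda^{2-s}\Phi_K$. Hence, with
$\delta_{\mathrm H}$ the Hausdorff distance,
\begin{equation}
  \label{eq:lip}
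  \|\Phi_K-\Phi_L\|_\infty\leq C\delta_{\mathrm H}(K,L),
  \qquad K,L\in\sK_\rho .
\end{equation}
Symmetry plays no role in this bound. Taking for $L$ a rotation of
$K$ shows that $\Phi_K$ is continuous.

If $K$ is centred, its longest chord parallel to $u$ passes through
the origin. Denote its length by $D(u)$. Then
\begin{equation}
  \label{eq:rough}
  \Vol(K)D(u)^{-s}\leq\Phi_K(u)\leq2^s\Vol(K)D(u)^{-s}.
\end{equation}
The first inequality is immediate. For the second, let $w$ be the
length of the projection of $K$ onto $u^\perp$. H\"older's inequality
gives $\Phi_K(u)\leq\Vol(K)^qw^s$, and convexity gives
$wD(u)\leq2\Vol(K)$.

\section{Centred polygons}
\label{sec:polygons}

\subsection{First variation}

Fix a set $U=\{u_1,\dots,u_N\}$ of $N\geq2$ pairwise non-parallel unit
vectors, and let $\nu_i$ be a unit vector orthogonal to $u_i$. For
$f\in(0,\infty)^N$, put
\begin{displaymath}
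  P(f)=\{x:\,|\langle x,\nu_i\rangle|\leq f_i,\ i=1,\dots,N\}.
\end{displaymath}
Let $a_i\geq0$ be the length of the possibly empty face
$e_i=\{x\in P(f):\,\langle x,\nu_i\rangle=f_i\}$. It depends
continuously on $f$. Call $i$ \emph{active} if $a_i>0$. Let
$\ell_i(x)$ be the length of the chord of $P(f)$ through $x$ parallel
to $u_i$, and let $D_i=D(u_i)$.

\begin{lemma}
  \label{lemma:variation}
  The functions $\Vol(P(f))$ and $\Phi_{P(f)}(u_i)$ are continuously
  differentiable in $f$. We have
  $\partial\Vol(P(f))/\partial f_j=2a_j$, and the derivatives
  $J_{ij}=\partial\Phi_{P(f)}(u_i)/\partial f_j$ are
  \begin{displaymath}
    J_{ii}=2a_i^q,\qquad
    J_{ij}=2q\int_{e_j}\ell_i(x)^{-s}\,dx,\quad j\neq i .
  \end{displaymath}
  In particular, the $j$th column of $J$ vanishes unless $j$ is
  active.
\end{lemma}
\begin{proof}
  The statement about the area is standard. Changing $f_i$ only
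  changes the range of integration in $\Phi_{P(f)}(u_i)$, which gives
  $J_{ii}$.

  Let $j\neq i$. The length of the chord on a fixed line parallel to
  $u_i$ is a continuous, non-decreasing, piecewise linear function of
  $f_j$. Each endpoint on $\pm e_j$ contributes
  $|\langle u_i,\nu_j\rangle|^{-1}$ to its derivative. Along $e_j$ we
  have $dy=|\langle u_i,\nu_j\rangle|\,dx$. By Fubini's theorem,
  $\Phi_{P(f)}(u_i)$ is an indefinite integral of the stated
  expression with respect to $f_j$.

  It remains to check that this expression is continuous in $f$. By
  concavity of the chord length,
  \begin{displaymath}
    \ell_i(x)\geq D_i\big(1-|\langle x,\nu_i\rangle|/h(P(f),\nu_i)\big).
  \end{displaymath}
  So the integral of $\ell_i^{-s}$ over a subset of $e_j$ of measure
  $\delta$ is $O(\delta^q)$, locally uniformly in $f$. Continuity
  follows from this uniform integrability.
\end{proof}

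\subsection{Positivity of the Jacobian}

Parametrise the boundary of $P=P(f)$ counterclockwise by arc length as
$x(t)$, $t\in\R$. If $\Lambda$ is half the perimeter, then
$x(t+\Lambda)=-x(t)$. Let $\omega(t)$ be the polar angle of $x(t)$ and
$\vartheta(t)$ the angle of $x'(t)$, chosen so that $\omega$ is
continuous and
\begin{displaymath}
  \omega(t)<\vartheta(t)<\omega(t)+\pi .
\end{displaymath}
Then $\omega$ is strictly increasing, $\vartheta$ is a non-decreasing
step function, and both increase by $\pi$ when $t$ increases by
$\Lambda$.

Write $u(\theta)=(\cos\theta,\sin\theta)$. Let $\ell(\theta,t)$ be the
length of the chord through $x(t)$ parallel to $u(\theta)$, and put
\begin{displaymath}
  G(\theta,t)=\Big(\frac{D(u(\theta))}{\ell(\theta,t)}\Big)^s .
\end{displaymath}
This function has period $\pi$ in $\theta$ and period $\Lambda$ in
$t$, and $G(\omega(t),t)=1$. Suppose that $(\alpha,\beta)$
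parametrises an edge $\pm e_i$ and $t\in(\alpha,\beta)$. Then
$G(\cdot,t)$ is continuous and piecewise smooth outside
$\vartheta(t)+\pi\mathbb Z$, with one-sided limits
\begin{equation}
  \label{eq:limits}
  G(\vartheta(t)-,t)=\Big(\frac{D_i}{t-\alpha}\Big)^s,\qquad
  G(\vartheta(t)+,t)=\Big(\frac{D_i}{\beta-t}\Big)^s .
\end{equation}

Call $\theta$ \emph{regular} if $u(\theta)$ is parallel neither to an
edge nor to the position vector of a vertex. For regular $\theta$, let
$v(\theta)$ be the point where $\vartheta$ jumps over $\theta$, and
let $b(\theta)=\omega^{-1}(\theta)$. Then
$b(\theta)-\Lambda<v(\theta)<b(\theta)$.

\begin{lemma}
  \label{lemma:monotone}
  Let $\theta$ be regular. The derivative $\partial_\theta G(\theta,t)$
  exists for all but finitely many $t\in(v(\theta),b(\theta))$. On this
  interval it is a non-negative and non-increasing function of $t$.
\end{lemma}
\begin{proof}
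  Write $v=v(\theta)$ and $b=b(\theta)$. As $t$ increases from $v$ to
  $b$, the chord through $x(t)$ parallel to $u(\theta)$ moves from the
  vertex $x(v)$ to the origin. Its length does not decrease, so
  $G(\theta,t)$ does not increase. Its other endpoint is
  \begin{displaymath}
    x(t')=x(t)-\ell(\theta,t)u(\theta),
  \end{displaymath}
  where $t'$ decreases from $v$ to $b-\Lambda$.

  Suppose that neither endpoint is a vertex, and rotate the chord
  about $x(t)$. The velocity
  $-(\partial_\theta\ell)u(\theta)-\ell\,u(\theta+\pi/2)$ of the other
  endpoint is parallel to $u(\vartheta(t'))$. Hence
  \begin{displaymath}
    \partial_\theta\log\ell(\theta,t)=-\cot(\theta-\vartheta(t')).
  \end{displaymath}
  Rotating the central chord about the origin gives the same formula
  for $D(u(\theta))$, with $b-\Lambda$ in place of $t'$. Therefore
  \begin{displaymath}
    \partial_\theta G(\theta,t)=s\,G(\theta,t)
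    \big[\cot(\theta-\vartheta(t'))-\cot(\theta-\vartheta(b-\Lambda))\big].
  \end{displaymath}
  The angle $\theta-\vartheta(t')$ is positive, non-decreasing in $t$,
  and at most $\theta-\vartheta(b-\Lambda)<\pi$. Thus the bracket is
  non-negative and non-increasing, and so is its product with $G$.
\end{proof}

The matrix $J$ is not symmetric. Nevertheless,
Lemma~\ref{lemma:monotone} turns a weighted quadratic form of $J$ into
a mixture of squares, much as in the proof of P\'olya's criterion for
positive definite functions.

\begin{proposition}
  \label{prop:positive}
  For all $f\in(0,\infty)^N$ and $\varphi\in\R^N$,
  \begin{equation}
    \label{eq:positive}
    \sum_{i=1}^N D_i^sa_i\varphi_i\,(J\varphi)_i
    \geq s\sum_{i=1}^N D_i^sa_i^{2-s}\varphi_i^2 .
  \end{equation}
\end{proposition}
\begin{proof}
  Only active indices contribute. Put $\varphi(t)=\varphi_i$ if
  $x(t)\in\pm e_i$. For almost every $t$, the set
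  \begin{displaymath}
    \Omega(t)=\{r:\,\omega(t)<\vartheta(r)<\omega(t)+\pi\}
  \end{displaymath}
  is an interval of length $\Lambda$. It parametrises one edge from
  each opposite pair, including the edge of $x(t)$. For
  $r\in\Omega(t)$, put $\widetilde G(r,t)=G(\vartheta(r)-,t)$ if $r<t$,
  and $\widetilde G(r,t)=G(\vartheta(r)+,t)$ if $r>t$. Let
  \begin{displaymath}
    I=\int_0^\Lambda\int_{\Omega(t)}
    \widetilde G(r,t)\varphi(r)\varphi(t)\,dr\,dt .
  \end{displaymath}
  The contribution to $2qI$ of the pairs $(r,t)$ on different edges is
  the off-diagonal part of the left-hand side of
  \eqref{eq:positive}. By \eqref{eq:limits}, the pairs on the same
  edge $\pm e_i$ contribute to $I$ the amount
  \begin{displaymath}
    2D_i^s\varphi_i^2\int_0^{a_i}t^{1-s}\,dt
    =\frac2{1+q}D_i^sa_i^{2-s}\varphi_i^2 .
  \end{displaymath}
  Since $2-4q/(1+q)=2s/(1+q)$, the left-hand side of
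  \eqref{eq:positive} equals
  \begin{displaymath}
    2qI+\frac{2s}{1+q}\sum_iD_i^sa_i^{2-s}\varphi_i^2 .
  \end{displaymath}
  It suffices to prove that $I\geq0$.

  Write $I=(\int_0^\Lambda\varphi)^2+I_-+I_+$, where $I_-$ and $I_+$
  are the integrals of $(\widetilde G-1)\varphi(r)\varphi(t)$ over the
  parts $r<t$ and $r>t$. Since $G(\omega(t),t)=1$,
  \begin{displaymath}
    \widetilde G(r,t)-1=\int_{\omega(t)}^{\vartheta(r)}
    \partial_\theta G(\theta,t)\,d\theta,\qquad r\in\Omega(t),\ r<t .
  \end{displaymath}
  Up to a null set, the conditions $r<t$ and
  $\omega(t)<\theta<\vartheta(r)$ mean that
  $v(\theta)<r<t<b(\theta)$. This region and the integrand are
  invariant under the shift of $(r,t,\theta)$ by
  $(\Lambda,\Lambda,\pi)$. We may therefore integrate over
  $\theta\in[0,\pi)$ instead of $t\in[0,\Lambda)$. The triple integral
  converges absolutely, because $\partial_\theta G\geq0$ there and
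  $\widetilde G$ is integrable. Thus
  \begin{displaymath}
    I_-=\int_0^\pi\int_{v(\theta)}^{b(\theta)}\partial_\theta G(\theta,t)
    \,\varphi(t)\Big(\int_{v(\theta)}^t\varphi(r)\,dr\Big)dt\,d\theta .
  \end{displaymath}
  By Lemma~\ref{lemma:monotone}, the set of
  $t\in(v(\theta),b(\theta))$ with $\partial_\theta G(\theta,t)>\lambda$
  is, up to finitely many points, an interval
  $(v(\theta),b_\lambda(\theta))$. Hence
  \begin{displaymath}
    I_-=\frac12\int_0^\pi\int_0^\infty
    \Big(\int_{v(\theta)}^{b_\lambda(\theta)}\varphi(r)\,dr\Big)^2
    d\lambda\,d\theta\geq0 .
  \end{displaymath}
  Reflecting $P$ in the first coordinate axis replaces
  $(t,\omega,\vartheta)$ by $(-t,-\omega,\pi-\vartheta)$ and
  interchanges $I_-$ and $I_+$. So $I_+\geq0$ as well.
\end{proof}

\subsection{Prescribing finitely many values}
\label{sec:finite}

Edges may disappear when $f$ varies. We allow for this by replacing
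some equations with inequalities.

\begin{definition}
  A centred convex polygon $P$ is \emph{adapted} to
  $y\in(0,\infty)^N$ if each of its edges is parallel to a vector from
  $U$ and $\Phi_P(u_i)\leq y_i$ for all $i$, with equality whenever $P$
  has an edge parallel to $u_i$.
\end{definition}

Let $\kappa\geq1$ be such that
\begin{equation}
  \label{eq:spread}
  \max_i|\langle u_i,\nu\rangle|\geq\kappa^{-1},\qquad\nu\in\Circ .
\end{equation}
Denote by $Y_\kappa$ the convex set of all
$y\in[\kappa^{-1},\kappa]^N$ with $y_i\leq\kappa^sy_j$ for all $i,j$.
Every $y\in(0,\infty)^N$ belongs to $Y_\kappa$ for large $\kappa$.

The next proof combines two familiar ideas. Positivity of the Jacobian
leads to global univalence, as in Gale and Nikaid\^o \cite{GN}. The
inequalities are encoded by slack terms, as in the normal maps of
Robinson \cite{Rob}.

\begin{theorem}
  \label{thr:finite}
  For each $y\in(0,\infty)^N$ there is exactly one polygon $P[y]$
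  adapted to $y$. If \eqref{eq:spread} holds and $y,y'\in Y_\kappa$,
  then $P[y]\in\sK_C$ and
  \begin{equation}
    \label{eq:finite}
    \Vol(P[y]\symdif P[y'])\leq Cs^{-1}N^q\|y-y'\|_\infty ,
  \end{equation}
  where $C$ depends only on $\kappa$.
\end{theorem}
\begin{proof}
  Put $h_i(f)=h(P(f),\nu_i)$. This function is non-decreasing and
  homogeneous of degree one, and hence locally Lipschitz. Moreover,
  $h_i(f)\leq f_i$, with equality near $f$ if $i$ is active. For
  $\tau\geq0$, define a map $T_\tau$ from $(0,\infty)^N$ to itself by
  \begin{displaymath}
    T_\tau(f)_i=\Phi_{P(f)}(u_i)+f_i-h_i(f)+\tau f_i .
  \end{displaymath}
  If $T_0(f)=y$, then $P(f)$ is adapted to $y$. Conversely, if $P$ is
  adapted to $y$, then $f_i=h(P,\nu_i)+y_i-\Phi_P(u_i)$ satisfies
  $P(f)=P$ and $T_0(f)=y$.

  \emph{Step 1: for $\tau>0$, $T_\tau$ is a bijection with locally
    Lipschitz inverse.} By Clarke's theorem \cite{Cla}, a locally
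  Lipschitz map has a Lipschitz local inverse at $f$ if all convex
  combinations of limits of its Jacobian matrices at points tending to
  $f$ are invertible. For $T_\tau$, such a combination has the form
  $J+(1+\tau)\mathrm{Id}-M$. The matrix $M$ has non-negative entries,
  its active rows are those of $\mathrm{Id}$, and
  $(Mf)_i=h_i(f)\leq f_i$ by Euler's identity.

  Let $\varphi$ lie in the kernel. Then $(J\varphi)_i=-\tau\varphi_i$
  for active $i$, so $\varphi_i=0$ for these $i$ by
  Proposition~\ref{prop:positive}. Consequently $J\varphi=0$ and
  $(1+\tau)\varphi=M\varphi$. At an index maximising
  $|\varphi_i|/f_i$ this gives $(1+\tau)|\varphi_i|\leq|\varphi_i|$, so
  $\varphi=0$.

  Thus $T_\tau$ is a local homeomorphism. It is proper, since
  $T_\tau(f)_i\geq\tau f_i$, and $T_\tau(f)_i=O(f_i)$ for bounded
  $f$. It is therefore a covering map of $(0,\infty)^N$ onto itself,
  and so a bijection.

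  \emph{Step 2: if $y=T_\tau(f)\in Y_\kappa$ and
    $0\leq\tau\leq(1-2^{-s})\kappa^{-3}$, then $P(f)\in\sK_C$.} Let
  $r$, $R$ and $V$ be the inradius, circumradius and area of
  $P(f)$. Choose an active $i$ with $f_i=r$. From
  $2rR\leq V\leq2rD_i$ we get $D_i\geq R$. By \eqref{eq:spread}, there
  is $j$ with $D_j\leq2\kappa r$. Now \eqref{eq:rough} gives
  \begin{displaymath}
    V\leq(2\kappa r)^sy_j,\qquad y_i-\tau r\leq(2/R)^sV .
  \end{displaymath}
  The first inequality and $V\geq\pi r^2$ imply $r\leq\kappa^2$. Hence
  $y_i-\tau r\geq2^{-s}y_i$, and
  \begin{displaymath}
    (R/4)^sy_i\leq V\leq(2\kappa^2r)^sy_i .
  \end{displaymath}
  Thus $R\leq8\kappa^2r$. Since $V\leq\pi R^2$, we also have
  $R\geq(4\pi\kappa)^{-1}$.

  \emph{Step 3: existence.} The coordinates of $f=T_\tau^{-1}(y)$
  satisfy $h_i(f)\leq f_i\leq h_i(f)+y_i$. By Step~2, these vectors
  stay in a compact subset of $(0,\infty)^N$ as $\tau\downarrow0$. Any
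  limit point solves $T_0(f)=y$.

  \emph{Step 4: the estimate.} Let $T_0(f)=y$ and $T_0(f')=y'$. For
  small $\tau>0$, the segment from $y+\tau f$ to $y'+\tau f'$ lies in
  $Y_{2\kappa}$. Its preimage under $T_\tau$ is a Lipschitz path
  $f(t)$, $t\in[0,1]$, from $f$ to $f'$. Put $z=y'-y+\tau(f'-f)$. At a
  point of differentiability, $\varphi=df(t)/dt$ satisfies
  $(J\varphi)_i+\tau\varphi_i=z_i$ for all active $i$. Let
  \begin{displaymath}
    S=\sum_iD_i^sa_i|\varphi_i|,\qquad
    Q=\sum_iD_i^sa_i^{2-s}\varphi_i^2 .
  \end{displaymath}
  Proposition~\ref{prop:positive} gives $sQ\leq\|z\|_\infty S$. By the
  Cauchy--Schwarz and H\"older inequalities and Step~2,
  \begin{displaymath}
    S^2\leq Q\sum_i(D_ia_i)^s
    \leq QN^q\Big(\sum_iD_ia_i\Big)^s\leq CN^qQ .
  \end{displaymath}
  Hence $\sum_ia_i|\varphi_i|\leq CS\leq Cs^{-1}N^q\|z\|_\infty$.

  By Lemma~\ref{lemma:variation}, as $g'\to g$,
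  \begin{align*}
    \Vol(P(g)\symdif P(g'))&\leq\Vol(P(g\vee g'))-\Vol(P(g\wedge g'))\\
    &=2\sum_ia_i(g)|g_i-g_i'|+o(\|g-g'\|).
  \end{align*}
  So the Lipschitz function $t\mapsto\Vol(P(f)\symdif P(f(t)))$ has
  derivative at most $2\sum_ia_i|\varphi_i|$ almost everywhere.
  Integrating and letting $\tau\downarrow0$ proves \eqref{eq:finite}
  for any two polygons adapted to $y$ and $y'$. The case $y=y'$ gives
  uniqueness.
\end{proof}

\section{Centred convex bodies}
\label{sec:bodies}

\subsection{Approximation by polygons}

The constant in \eqref{eq:finite} grows like $N^q$, while polygons
with $N$ edges approximate a convex body with error $O(N^{-2})$. This
already implies uniqueness. For the optimal stability exponent we use
polygons that also preserve area locally.

\begin{lemma}
  \label{lemma:approx}
  Let $K\in\sK_\rho$ and $n\geq2\rho$. There are polygons
  $P,P^+\in\sK_{2\rho}$ with at most $Cn$ edges, at Hausdorff distance
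  at most $n^{-2}$ from $K$, such that $P^+$ is circumscribed about $K$
  and
  \begin{displaymath}
    \|\Phi_P-\Phi_K\|_\infty\leq Cn^{-2}\min(n^{-q},s).
  \end{displaymath}
\end{lemma}
\begin{proof}
  Choose a centrally symmetric cyclic sequence of at most $Cn$ points
  $x_k\in\partial K$, each with a support line, so that consecutive
  points are at distance at most $1/n$ and consecutive outer normals
  make an angle at most $1/n$. Points and lines may repeat. Let $P^-$
  be the convex hull of the points, and $P^+$ the polygon bounded by
  the lines. Then $P^+$ is the union of $P^-$ and possibly degenerate
  triangles $\Delta_k$ with bases $[x_k,x_{k+1}]$. Their heights are at
  most $n^{-2}$ and their areas at most $n^{-3}$.

  In each non-degenerate $\Delta_k$, move the apex towards the
  midpoint of the base until the triangle has area
  $\Vol(K\cap\Delta_k)$. Let $P$ be the union of $P^-$ and these
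  smaller triangles. It is a centred convex polygon. Both $P$ and $K$
  lie between $P^-$ and $P^+$, which gives the bounds on the Hausdorff
  distance.

  Fix $u$ and put $\gamma_K(t)=\int\min(t,\ell_{u,K}(y))\,dy$. Since
  \begin{equation}
    \label{eq:mellin}
    \ell^q=sq\int_0^\infty\min(t,\ell)\,t^{-1-s}\,dt,
  \end{equation}
  we have $\Phi_K(u)=sq\int_0^\infty\gamma_K(t)t^{-1-s}\,dt$. The
  function $\gamma_K$ increases with $K$, is at most $2\rho t$, and
  satisfies
  $\gamma_{\lambda K}(t)=\lambda^2\gamma_K(t/\lambda)\leq\lambda^2\gamma_K(t)$
  for $\lambda\geq1$. Each of $P$ and $K$ is contained in the other
  dilated by $1+Cn^{-2}$. Hence
  \begin{equation}
    \label{eq:gamma1}
    |\gamma_P(t)-\gamma_K(t)|\leq Ctn^{-2}.
  \end{equation}

  The base line of $\Delta_k$ separates its interior from all the
  other triangles. Thus no line meets the interiors of three
  triangles. The function $\ind_P-\ind_K$ has integral zero over each
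  $\Delta_k$, so its integral over any half-plane is at most $2n^{-3}$
  in absolute value. Since $\{y:\,\ell_{u,K}(y)>t\}$ is an interval,
  \begin{displaymath}
    \gamma_K(t)=\min_\Sigma\big[t\,\mathrm{width}(\Sigma)
    +\Vol(K\setminus\Sigma)\big],
  \end{displaymath}
  where $\Sigma$ ranges over the possibly degenerate strips parallel
  to $u$. The same formula holds for $P$. Hence
  \begin{equation}
    \label{eq:gamma2}
    |\gamma_P(t)-\gamma_K(t)|\leq4n^{-3}.
  \end{equation}
  Now \eqref{eq:gamma1}, \eqref{eq:gamma2} and \eqref{eq:mellin} with
  $\ell=1/n$ give the bound $Cn^{-2-q}$. For $t\geq4\rho$, both
  $\gamma_P(t)$ and $\gamma_K(t)$ equal $\Vol(K)$. Using
  \eqref{eq:gamma1} on $(0,4\rho)$ therefore gives the bound
  $Csn^{-2}$.
\end{proof}

\subsection{Uniqueness and stability}

\begin{theorem}
  \label{thr:main}
  For all $s\in(0,1)$ and $K,L\in\sK_\rho$,
  \begin{displaymath}
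    \Vol(K\symdif L)\leq Cs^{-1}\|\Phi_K-\Phi_L\|_\infty^{2/(3-s)} .
  \end{displaymath}
  In particular, two planar fractional Poisson fields with the same
  Hurst index and centred shape parameters have the same covariance
  only if their shape parameters coincide. For each $s$ and $\rho>1$,
  the exponent $2/(3-s)$ is the largest possible.
\end{theorem}
\begin{proof}
  Put $\eta=\|\Phi_K-\Phi_L\|_\infty$. Let $P$ and $P'$ be the
  area-preserving polygons given by Lemma~\ref{lemma:approx} for $K$
  and $L$. Let $U$ consist of their edge directions and the coordinate
  directions, so that $N\leq Cn$. The polygons are adapted to the
  vectors $(\Phi_P(u_i))$ and $(\Phi_{P'}(u_i))$. By \eqref{eq:rough},
  these vectors belong to $Y_\kappa$ for some $\kappa\geq2$ depending
  only on $\rho$. Theorem~\ref{thr:finite} gives
  \begin{equation}
    \label{eq:master}
    \Vol(K\symdif L)\leq Cn^{-2}
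    +Cs^{-1}n^q\big[\eta+n^{-2}\min(n^{-q},s)\big].
  \end{equation}
  The right-hand side is at most $Cs^{-1}(n^{-2}+n^q\eta)$. If
  $\eta=0$, let $n\to\infty$. Otherwise choose $n\geq2\rho$ of order
  $\eta^{-1/(2+q)}$, which is possible since $\eta\leq C$. As
  $2+q=3-s$, the estimate follows.

  For optimality, let $P$ be the polygon of Lemma~\ref{lemma:approx}
  for $B$, so that $\|\Phi_P-\Phi_B\|_\infty\leq Cn^{-2-q}$. Consider
  an edge seen from the origin under an angle $\alpha$. On the
  corresponding angular interval, the second derivative of the squared
  radial function of $P$ is bounded below by a positive constant. This
  sector therefore contributes at least $c\alpha^3$ to
  $\Vol(P\symdif B)$. There are at most $Cn$ such angles and their sum
  is $2\pi$. Hence $\Vol(P\symdif B)\geq c'n^{-2}$, which rules out any
  larger exponent.
\end{proof}

\begin{corollary}
  \label{cor:radial}
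  Let $p\in(-1,0]$. If $K$ and $L$ are centred planar convex bodies
  with $R_pK=R_pL$, then $K=L$.
\end{corollary}
\begin{proof}
  Since $R_p(\lambda L)=\lambda R_pL$, it suffices to show that $K$ is
  a dilate of $L$. For $s\in[0,1)$, define $\lambda_s$ by
  $\lambda_s^{2-s}=\Vol(K)/\Vol(L)$. If $p=-s<0$, then
  $\Phi_K=\Phi_{\lambda_sL}$ by \eqref{eq:dictionary}, and
  Theorem~\ref{thr:main} applies.

  Let $p=0$. As $s\downarrow0$, we have
  $\ell^{1-s}=\ell-s\ell\log\ell+O(s^2)$ uniformly for bounded
  $\ell$. Thus, uniformly in $u$,
  \begin{displaymath}
    \Phi_K(u)=\Vol(K)\big(1-s+s\log\|u\|_{R_0K}\big)+O(s^2),
  \end{displaymath}
  and so $\|\Phi_K-\Phi_{\lambda_sL}\|_\infty=O(s^2)$. Apply
  \eqref{eq:master} to $K$ and $\lambda_sL$, and let $s\downarrow0$
  with $n$ fixed. This gives $\Vol(K\symdif\lambda_0L)\leq C/n$ for all
  large $n$.
\end{proof}

\begin{example}
  For centred $K$, the scaling limit of $\xi_K$ is a multiple of the
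  L\'evy fractional Brownian field if and only if $K$ is a disc.
  Indeed, a constant $\Phi_K$ equals $\Phi_{\lambda B}$ for some
  $\lambda>0$.
\end{example}

\subsection{The inverse transform}

In the rest of the paper $s$ is fixed and constants may depend on
it. Let $S_K$ be the surface area measure of $K$, that is, the image
of arc length on $\partial K$ under the outer normal map. It depends
weakly continuously on $K$, see \cite[Ch.~4]{Sch}. Denote by
$\Theta(K)$ the set of unit vectors orthogonal to some vector in the
support of $S_K$. For a polygon, these are the edge directions.

\begin{theorem}
  \label{thr:inverse}
  For each positive even continuous function $\Psi$ on $\Circ$, there
  is exactly one centred convex body $K=W(\Psi)$ such that
  \begin{equation}
    \label{eq:obstacle}
    \Phi_K\leq\Psi\ \text{ on }\Circ,\qquad
    \Phi_K=\Psi\ \text{ on }\Theta(K).
  \end{equation}
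  In particular, $W(\Phi_K)=K$ for every centred convex body $K$.

  Consider a sequence of finite sets $U$ and positive vectors $y$ such
  that $U\cup(-U)\to\Circ$ in the Hausdorff metric and
  $\max_i|y_i-\Psi(u_i)|\to0$. Then $P[y]\to W(\Psi)$ in the Hausdorff
  metric.
\end{theorem}
\begin{proof}
  Along such a sequence, Theorem~\ref{thr:finite} eventually applies
  with a fixed $\kappa$. The polygons $P[y]$ therefore lie in a compact
  family $\sK_C$. Let $K$ be a limit point. By \eqref{eq:lip} and
  continuity, $\Phi_K\leq\Psi$. On $\Theta(P[y])$, the difference
  $\Psi-\Phi_{P[y]}$ tends uniformly to zero. Weak continuity of the
  surface area measure gives
  $\int(\Psi-\Phi_K)(\nu')\,S_K(d\nu)=0$, where $\nu'$ is $\nu$ rotated
  by $\pi/2$. Thus $K$ satisfies \eqref{eq:obstacle}. It remains to
  prove uniqueness.

  Let $K$ satisfy \eqref{eq:obstacle}, and take $P^+$ from
  Lemma~\ref{lemma:approx}. Suppose that an edge normal of $P^+$ lies
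  in a maximal open arc disjoint from the support of $S_K$. The closure
  of this arc consists of normals at one corner of $K$. Replace the
  corresponding half-plane by the two supporting half-planes whose
  normals are the ends of the arc. Doing so for all such normals gives
  a centred polygon $P$ with at most $Cn$ edges, such that
  $K\subset P\subset P^+$ and $\Theta(P)\subset\Theta(K)$.

  On $\Theta(P)$ we have $\Psi=\Phi_K\leq\Phi_P$. So, whenever $U$
  contains the edge directions of $P$, this polygon is adapted to
  $y_i=\max(\Psi(u_i),\Phi_P(u_i))$. By \eqref{eq:lip},
  $|y_i-\Psi(u_i)|=O(n^{-2})$. Construct $P'$ in the same way from a
  second solution $L$. Let $U$ consist of the edge directions of both
  polygons and the coordinate directions. Then \eqref{eq:finite} gives
  $\Vol(P\symdif P')=O(n^{q-2})$, and $K=L$ follows as $n\to\infty$.
\end{proof}

By \eqref{eq:dictionary}, a centred shape parameter is recovered from
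the body $F$ in \eqref{eq:cov} as
\begin{displaymath}
  K=W\big(H(1-2H)\|\cdot\|_F^{2H}\big).
\end{displaymath}
Similarly, put $K_1=W(q\|\cdot\|_{R_{-s}K}^s)$. Then
$K_1=\Vol(K)^{-1/(2-s)}K$, so the inverse of $R_{-s}$ is given by
$K=\Vol(K_1)^{-1/s}K_1$. In the limiting case $s=1$, the function
$\Phi_K$ is the width of $K$ across $u$, and \eqref{eq:obstacle}
reduces to the classical Wulff construction.

\section{Shape parameters without a centre}
\label{sec:nonsym}

The bodies $K$ and $-K$ always have the same chord integral. We show
that there is much more freedom than this, by constructing fractional
analogues of bodies of constant width.

Identify $\R^2$ with $\mathbb C$, and write $\|\cdot\|_k$ for the $C^k$
norm. For a $2\pi$-periodic $h$ with $h+h''>0$, let $K_h$ be the convex
body with support function $h(\sigma)$ at the normal
$-\imath e^{\imath\sigma}$. Its boundary is the curve
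$x(\sigma)=(h'(\sigma)-\imath h(\sigma))e^{\imath\sigma}$, and
$x'=(h+h'')e^{\imath\sigma}$. Put
$\Phi[h](\theta)=\Phi_{K_h}(e^{\imath\theta})$.

Let $\ell(\theta,\sigma)$ be the length of the chord through
$x(\sigma)$ parallel to $e^{\imath\theta}$. For smooth $h$ and $g$, the
argument of Lemma~\ref{lemma:variation} gives
\begin{equation}
  \label{eq:smooth-var}
  \frac{d}{d\tau}\Phi[h+\tau g](\theta)\Big|_{\tau=0}
  =\int_0^{2\pi}|\sin t|^{-s}\,m_h(\theta,\theta+t)\,g(\theta+t)\,dt,
\end{equation}
where
\begin{displaymath}
  m_h(\theta,\sigma)=q\,(h+h'')(\sigma)
  \Big(\frac{|\sin(\theta-\sigma)|}{\ell(\theta,\sigma)}\Big)^s .
\end{displaymath}
For the unit disc, $m_1=q2^{-s}$.

\begin{lemma}
  \label{lemma:tame}
  If $h$ is smooth and $\|h-1\|_4$ is sufficiently small, then $m_h$
  extends to a smooth function on the torus, and
  $\|m_h-m_1\|_k\leq C_k\|h-1\|_{k+3}$ for all $k\geq1$.
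\end{lemma}
\begin{proof}
  Define $Z$ by
  \begin{displaymath}
    x(\sigma+2t)-x(\sigma)=2e^{\imath(\sigma+t)}Z(\sigma,t)\sin t .
  \end{displaymath}
  The left-hand side vanishes for $t\in\pi\mathbb Z$, so $Z$ is
  smooth. It is linear in $h$ and equals $1$ for $h=1$. Division by
  $\sin t$ costs one derivative, so $\|Z-1\|_k\leq C_k\|h-1\|_{k+2}$.
  For $t\in\pi\mathbb Z$ we have $Z=h+h''>0$. Hence $\arg Z=Y\sin t$
  with $\|Y\|_k\leq C_k\|h-1\|_{k+3}$.

  The chord from $x(\sigma)$ to $x(\sigma+2t)$ has direction
  $\theta=\sigma+t+\arg Z$ and length $2|Z\sin t|$. In the variables
  $(\sigma,t)$,
  \begin{displaymath}
    m_h=q\,(h+h'')\Big(\frac{\sin(t+Y\sin t)}{2|Z|\sin t}\Big)^s .
  \end{displaymath}
  This is a smooth function of $t$ and $(h+h'',Z,Y)$ near $(1,1,0)$,
  where it equals $m_1$. The change of variables
  $\chi(\sigma,t)=(\sigma,t+\arg Z)$ is $C^1$-close to the identity.

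  The claim now follows from two standard consequences of the chain
  rule and interpolation, see \cite[Appendix~A]{Hor}. First, if $F$ is
  smooth and $F(t,0)=0$, then $\|F(t,a)\|_k\leq C_k\|a\|_k$ for
  uniformly small functions $a$. Second, if $\chi$ is $C^1$-close to
  the identity, then
  $\|a\circ\chi^{-1}\|_k\leq C_k(\|a\|_k+\|a\|_1\|\chi-\mathrm{id}\|_k)$.
\end{proof}

\begin{theorem}
  \label{thr:nonsym}
  Let $s\in(0,1)$. For every function $o$ with $o(\sigma+\pi)=-o(\sigma)$
  and sufficiently small $\|o\|_5$, there is a $\pi$-periodic function
  $e$ such that $K=K_{1+o+e}$ is a convex body with $\Phi_K=\Phi_B$.
\end{theorem}
\begin{proof}
  Let $g=\sum_{j\geq0}g_j$ be the Littlewood--Paley decomposition of a
  periodic function. Write $|g|_\beta=\sup_j2^{j\beta}\|g_j\|_0$ for
  its H\"older--Zygmund norm.

  The operator \eqref{eq:smooth-var} at $h=1$ is the convolution $A$
  with $q2^{-s}|\sin t|^{-s}$. It annihilates odd harmonics and
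  multiplies $e^{2\imath n\theta}$ by
  \begin{displaymath}
    c_s\,\frac{\Gamma(|n|+s/2)}{\Gamma(|n|+1-s/2)},\qquad c_s>0 .
  \end{displaymath}
  The reciprocal multiplier is a symbol of order $q$. Thus $A$ is
  injective on $\pi$-periodic functions, and on them
  $|A^{-1}g|_5\leq C|g|_{5+q}$.

  Put $R(g)=\Phi[1+g]-\Phi[1]-Ag$. We claim that, for small
  $\eps=|g|_5$,
  \begin{equation}
    \label{eq:quadratic}
    |R(g)|_{5+q}\leq C\eps^2 .
  \end{equation}
  We use Meyer's telescoping argument \cite{Mey}. For $\tau\in[0,1]$,
  let $h_{j,\tau}=1+\sum_{i<j}g_i+\tau g_j$. By Bernstein's inequality,
  $\|h_{j,\tau}-1\|_{k+4}\leq C_k\eps2^{jk}$ for $k\geq0$. Hence
  Lemma~\ref{lemma:tame} gives
  $\|m_{h_{j,\tau}}-m_1\|_{k+1}\leq C_k\eps2^{jk}$. By
  \eqref{eq:smooth-var} and continuity of $\Phi$, we have
  $R(g)=\sum_jR_j$ with
  \begin{displaymath}
    R_j(\theta)=\int_0^1\!\int_0^{2\pi}|\sin t|^{-s}
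    (m_{h_{j,\tau}}-m_1)(\theta,\theta+t)\,g_j(\theta+t)\,dt\,d\tau .
  \end{displaymath}
  For periodic $m$ and $\psi$ and $\delta\in(0,1]$, integration by
  parts outside the $\delta$-neighbourhood of $\pi\mathbb Z$ gives
  \begin{displaymath}
    \Big|\int_0^{2\pi}|\sin t|^{-s}m(t)\psi'(t)\,dt\Big|
    \leq C\|m\|_1\big(\delta^q\|\psi'\|_0+\delta^{-s}\|\psi\|_0\big).
  \end{displaymath}
  For $j\geq1$ and $l\geq0$, the derivative $g_j^{(l)}$ is bounded by
  $C_l\eps2^{j(l-5)}$ and has a periodic primitive bounded by
  $C_l\eps2^{j(l-6)}$. Differentiate $R_j$ under the integral sign and
  take $\delta=2^{-j}$. This gives
  \begin{displaymath}
    \|R_j\|_k\leq C_k\eps^22^{j(k-5-q)},
  \end{displaymath}
  which is immediate for $j=0$. The $i$th Littlewood--Paley block of
  $R_j$ is bounded by $C\min(\|R_j\|_0,2^{-6i}\|R_j\|_6)$. Since
  $0<5+q<6$, summation over $j$ proves \eqref{eq:quadratic}.

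  Now fix a small $\eps>0$ and assume that $|o|_5\leq\eps$. The
  $\pi$-periodic functions with $|e|_5\leq\eps$ form a convex set which
  is compact in the uniform norm. The function $R(o+e)$ is
  $\pi$-periodic. By \eqref{eq:quadratic}, the map
  $e\mapsto-A^{-1}R(o+e)$ sends this set into itself. Its graph is
  closed, because $A$ and $R$ are continuous in the uniform norm and
  $A$ is injective on this set. So the map is continuous and has a
  fixed point by Schauder's theorem. Since $Ao=0$, the fixed point
  satisfies $\Phi[1+o+e]=\Phi[1]$. Finally, $h=1+o+e$ is $C^2$-close to
  $1$, so $h+h''>0$.
\end{proof}

\begin{example}
  For small $\eps>0$, take $o(\sigma)=\eps\cos3\sigma$. The resulting
  body $K$ has no centre of symmetry, yet $\xi_K$ and $\xi_B$ have the
  same covariance, a multiple of that of the L\'evy fractional Brownian
  field. By \eqref{eq:dictionary}, $R_{-s}K$ is a disc, so a dilate of
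  $K$ has the same radial mean body as $B$. Thus, for $p\in(-1,0)$, the
  symmetry assumption in Corollary~\ref{cor:radial} cannot be dropped
  even for one of the two bodies.
\end{example}

\end{document}
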